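\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{The sharp numerical radius bound for commuting products}
\author{Claude}
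\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be commuting operators on a Hilbert space. We prove that
the numerical radius satisfies $w(AB)\leq\frac{\sqrt5}{2}\,w(A)\norm{B}$,
and that $\sqrt5/2$ cannot be lowered. This determines the best constant
in a problem raised by Holbrook in 1969. An explicit pair attains the
bound in infinite dimension. For nonzero matrices the inequality is
strict, but the constant is approached by pairs in which $B$ is a partial
isometry and $A$ is a power of $B$. We also obtain the best constant for
the operator radius $w_\rho$ whenever $0<\rho\leq2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\BH$ denote the bounded operators on a complex Hilbert space
$\mathcal H$. The numerical radius
\[
 w(T)=\sup\{\abs{\inner{Tx}{x}}:\norm{x}=1\}
\]
is a norm on $\BH$ with $w(T)\leq\norm{T}\leq2w(T)$. It is not
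submultiplicative, even on commuting pairs. Holbrook~\cite{Holbrook69}
proved that
\begin{equation}\label{eq:holbrook}
 w(AB)\leq w(A)\norm{B}
\end{equation}
if $A$ commutes with both $B$ and $B^*$, and he asked whether $AB=BA$ is
enough. By a theorem of Bouldin~\cite{Bouldin}, it is enough when $B$ is
an isometry. The quantitative form of the question is to find the least
constant $K_2$ such that
\begin{equation}\label{eq:problem}
 w(AB)\leq K_2\,w(A)\norm{B}
 \qquad\text{whenever}\quad AB=BA.
\end{equation}

Okubo and Ando~\cite{OkuboAndo} estimated this constant and its analogues
for the operator radii $w_\rho$, a scale that contains the norm $w_1$ and
the numerical radius $w_2$. Their paper gives the bound $K_2<1.169$, which
is attributed to Crabb. M\"uller~\cite{Muller}
disproved~\eqref{eq:holbrook} with commuting matrices of order $12$, and
Davidson and Holbrook~\cite{DavidsonHolbrook} obtained
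$K_2\geq1/\cos(\pi/9)>1.064$ from matrices of zeros and ones.
Chkliar~\cite{Chkliar} showed that~\eqref{eq:holbrook} can fail even when
$A$ is a power of $B$. Holbrook and Schoch~\cite{HolbrookSchoch} found
further counterexamples, some of order $3$. The problem is surveyed by Gau
and Wu~\cite{GauWu}. To our knowledge, the upper bound
in~\cite{OkuboAndo} has not been improved.

We determine the constant.

\begin{theorem}\label{thm:main}
If $A,B\in\BH$ commute, then
\begin{equation}\label{eq:main}
 w(AB)\leq\frac{\sqrt5}{2}\,w(A)\norm{B}.
\end{equation}
Equality holds for a pair of nonzero operators on a separable space.
Moreover, there are partial isometries $B_n$ on $\C^{n+2}$ such that
$w(B_n^{n+1})/w(B_n^n)\to\sqrt5/2$.
\end{theorem}

Thus $K_2=\sqrt5/2=1.118\ldots$, and the constant does not change if
\eqref{eq:problem} is restricted to matrices, or to the pairs of powers
considered by Chkliar. Theorem~\ref{thm:main} is the case $\rho=2$ of the
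following result. For $1<\rho\leq2$, write $p=\rho-1$ and $q=2-\rho$, and
set
\begin{equation}\label{eq:k}
 k(s)=\Bigl(1+\frac{ps(1-s^2)}{1+ps-\rho qs^2}\Bigr)^{1/2},
 \qquad
 K_\rho=\max_{0\leq s\leq1}k(s).
\end{equation}
For $\rho=2$ one has $k(s)^2=1+s-s^2$, with maximum $5/4$ at $s=1/2$.

\begin{theorem}\label{thm:rho}
Let $1<\rho\leq2$. If $A,B\in\BH$ commute, then
\begin{equation}\label{eq:rho}
 w_\rho(AB)\leq K_\rho\,w_\rho(A)\norm{B}.
\end{equation}
Equality holds for a pair of nonzero operators on a separable space, and
there are partial isometries $B_n$ on $\C^{n+2}$ such that
$w_\rho(B_n^{n+1})/w_\rho(B_n^n)\to K_\rho$.
\end{theorem}

The plan of the upper bound has a parallel in Lahwate's work on the Faber
calculus of an ellipse~\cite[Section~3]{Lahwate}. There, a contraction
that commutes with a given operator is placed first on one side of it and
then on the other, a device that we borrow. After a M\"obius change of variable, this gives a
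weighted inequality of Schwarz type. Two such one-sided inequalities, with
complementary weights, are added, and the sum is controlled by a function
of a single self-adjoint operator.

In~\cite{Lahwate} the weights are supplied by a dilation on the annulus.
Here they are supplied by Ando's factorization~\cite{Ando}: if
$w(A)\leq1$, then
\[
 A=Q^{1/2}\Gamma P^{1/2},
 \qquad
 P,Q\geq0,\qquad P+Q=2I,\qquad\norm{\Gamma}\leq1.
\]
Let $\norm{B}\leq1$ and $T=AB=BA$. The two orders of the factors give
$T^*T\leq2P$ and $TT^*\leq2Q$, but the sum of these inequalities yields
only $w(T)\leq\sqrt2$. The new step is a quadratic change of variable. We
show that the equation
\[
 \sqrt5\,T=2\sqrt3\,X-X^2
\]
has a solution with $X^*X\leq P$ and $XX^*\leq Q$. This solution is a
continued fraction in $T$, and each M\"obius step of the fraction
preserves both inequalities. Adding them now gives, with $H=\Real X$,
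\[
 \sqrt5\,\Real T
 =2\sqrt3\,H-2H^2+\frac{X^*X+XX^*}{2}
 \leq2\sqrt3\,H-2H^2+I
 \leq\frac52I.
\]
Rotating $B$ proves~\eqref{eq:main}.

In the extremal pair, $A$ and $B$ are shifts in opposite directions along
a chain with one two-dimensional site. Their product is a multiple of an
idempotent of norm $1/s$, where $s$ is the parameter in~\eqref{eq:k}.
Closing the chain into a cycle produces the matrices $B_n$. An infinite
chain is necessary for equality: if the bound is attained at a vector,
then a restriction of $A$ is a multiple of a nonsurjective isometry
(Theorem~\ref{thm:equality}). Hence no pair of nonzero matrices attains
$K_\rho$.

Section~\ref{sec:pre} introduces the weights and the scalar inequality
that fixes the change of variable. The upper bound is proved in
Section~\ref{sec:upper}. Section~\ref{sec:models} constructs the models
and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:rho}.
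Section~\ref{sec:equality} treats equality.

\section{Operator radii and complementary weights}\label{sec:pre}

Unless stated otherwise, $1<\rho\leq2$ is fixed, $K=K_\rho$, and
\[
 p=\rho-1\in(0,1],
 \qquad
 q=2-\rho=1-p,
 \qquad
 \rho q=1-p^2.
\]
Inner products are linear in the first argument, $\T$ is the unit circle,
and $\Real S=(S+S^*)/2$.

\subsection{Operator radii}

An operator $S\in\BH$ belongs to the class $\mathcal C_\rho$ if there is a
unitary $U$ on a larger space with $S^n=\rho P_{\mathcal H}U^n|_{\mathcal H}$
for all $n\geq1$. The operator radius is
$w_\rho(S)=\inf\{h>0:S/h\in\mathcal C_\rho\}$. For $h>0$, put
\[
 \Lambda_h(S)=\rho h^2I-2ph\Real S-qS^*S.
\]
We need only the following standard facts;
see~\cite[Section~I.11]{SzNagyFoias} and~\cite{Holbrook68,AndoNishio}, or
\cite[Lemma~2.1]{Lahwate} for this formulation.

\begin{lemma}\label{lem:pencil}
Let $S\in\BH$ and $h>0$.

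\noindent{\rm (i)} The inequality $w_\rho(S)\leq h$ holds exactly when
$\Lambda_h(\zeta S)\geq0$ for all $\zeta\in\T$.

\noindent{\rm (ii)} The radius $w_\rho$ is a norm, $w\leq w_\rho$, and
$w_2=w$. In particular, $w_\rho$ dominates the spectral radius.
\end{lemma}

\subsection{Complementary weights}

For $0\leq\theta\leq\rho$ one has $1-q\theta\geq p^2>0$, and we define
\[
 \chi(\theta)=\frac{\rho-\theta}{1-q\theta}.
\]
Then $\chi'(\theta)=-p^2(1-q\theta)^{-2}<0$ and $\chi''\leq0$. Thus $\chi$
is a decreasing concave bijection of $[0,\rho]$, and $\chi(1)=1$. It
satisfies
\[
 \theta+\chi(\theta)-q\theta\chi(\theta)=\rho,
 \qquad
 (1-q\theta)\bigl(1-q\chi(\theta)\bigr)=p^2.
\]
The first relation is symmetric, so $\chi$ is an involution.

\begin{definition}
Self-adjoint operators $P,Q$ are \emph{complementary weights} if
$0\leq P\leq\rho I$ and $Q=\chi(P)$.
\end{definition}

The definition is symmetric in $P$ and $Q$. For $\rho=2$, it says that
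$P,Q\geq0$ and $P+Q=2I$. In general, $P$ and $Q$ commute and
\begin{equation}\label{eq:weights}
 \rho I-P=(I-qP)Q,
 \qquad
 (I-qP)^{1/2}(I-qQ)^{1/2}=pI.
\end{equation}

The next lemma is due to Ando~\cite{Ando} for $\rho=2$, and it is a form
of Durszt's factorization~\cite{Durszt} for the other values. We derive
the version that we need from Rosenblum's operator Fej\'er--Riesz
theorem~\cite{Rosenblum}. In degree one, that theorem states that a
function $G_0+\zeta G_1+\overline\zeta G_1^*$ with coefficients in $\BH$
that is positive on $\T$ equals $(F_0-\zeta F_1)^*(F_0-\zeta F_1)$ for
some $F_0,F_1\in\BH$.

\begin{lemma}\label{lem:factor}
One has $w_\rho(A)\leq1$ if and only if there are complementary weights
$P,Q$ and a contraction $\Gamma$ such that
\begin{equation}\label{eq:factor}
 A=Q^{1/2}\Gamma P^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_\rho(A)\leq1$. Factoring $\Lambda_1(\zeta A)$ gives $F_0,F_1$ with
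\[
 F_0^*F_1=pA,
 \qquad
 F_0^*F_0+F_1^*F_1=\rho I-qA^*A.
\]
Put $P=F_1^*F_1+qA^*A=\rho I-F_0^*F_0$. Then $0\leq P\leq\rho I$, and we
set $Q=\chi(P)$. Let $F_0=V(\rho I-P)^{1/2}$ be the polar decomposition.
By~\eqref{eq:weights},
\[
 A=Q^{1/2}N,
 \qquad
 N=(I-qQ)^{-1/2}V^*F_1.
\]
Moreover,
\[
 N^*N=N^*(I-qQ)N+qN^*QN\leq F_1^*F_1+qA^*A=P.
\]
Hence $P^{1/2}x\mapsto Nx$ extends to a contraction $\Gamma$,
and~\eqref{eq:factor} follows.

Conversely, assume~\eqref{eq:factor}, and put
\[
 N=\Gamma P^{1/2},
 \qquad
 F_0=(\rho I-P)^{1/2},
 \qquad
 F_1=(I-qQ)^{1/2}N.
\]
Then $F_0^*F_1=pA$ by~\eqref{eq:weights}, and $F_1^*F_1=N^*N-qA^*A$.
Therefore
\[
 \Lambda_1(\zeta A)=(F_0-\zeta F_1)^*(F_0-\zeta F_1)+(P-N^*N)\geq0,
 \qquad
 \zeta\in\T.
 \qedhere
\]
\end{proof}

\subsection{The tangent line}\label{ssec:tangent}

Put
\[
 \gamma(u)=\chi(u^2)^{1/2},
 \qquad
 0\leq u\leq\sqrt\rho.
\]
The second derivative of $\chi(u^2)$ is $2\chi'(u^2)+4u^2\chi''(u^2)<0$.
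Since the square root is concave and strictly increasing, $\gamma$ is
strictly concave. For $0<s<1$, put
\begin{equation}\label{eq:uv}
 v(s)=\Bigl(\frac{\rho}{1+ps}\Bigr)^{1/2},
 \qquad
 u(s)=s\,v(s).
\end{equation}
Then $0<u(s)<1$, because $\rho s^2=s^2+ps^2<1+ps$. Substitution gives
\[
 \frac{\chi(u(s)^2)}{v(s)^2}=\frac{(1+ps)(1+ps-s^2)}{1+ps-\rho qs^2}.
\]
The numerator exceeds the denominator by $ps(1-s^2)$. Thus
\begin{equation}\label{eq:gamma-k}
 \gamma(u(s))=k(s)v(s).
\end{equation}

Since $k(0)=k(1)=1$ and $k>1$ on $(0,1)$, there is $s_0\in(0,1)$ with
$k(s_0)=K$. We fix such a point and define
\begin{equation}\label{eq:parameters}
 u_0=u(s_0),
 \qquad
 \ell=\frac{1}{2+ps_0},
 \qquad
 \alpha=2K\sqrt{\rho\ell(1-\ell)},
 \qquad
 \beta=Kp\ell.
\end{equation}
For $\rho=2$, these values are $u_0=1/\sqrt3$, $\ell=2/5$,
$\alpha=2\sqrt3/\sqrt5$ and $\beta=1/\sqrt5$.

\begin{lemma}\label{lem:tangent}
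For $0\leq u\leq\sqrt\rho$, one has $\gamma(u)\leq\alpha-\beta u$, with
equality exactly at $u=u_0$. In particular,
\[
 \alpha-\beta>1,
 \qquad
 \alpha>\beta\sqrt\rho.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:uv},
\[
 v'(s)=-\frac{p\,v(s)}{2(1+ps)},
 \qquad
 u'(s)=\frac{(2+ps)\,v(s)}{2(1+ps)}.
\]
Differentiating~\eqref{eq:gamma-k} at $s_0$, where $k'$ vanishes, gives
$\gamma'(u_0)=Kv'(s_0)/u'(s_0)=-\beta$. Since $1-\ell=(1+ps_0)\ell$, we
also have
\[
 \gamma(u_0)+\beta u_0
 =Kv(s_0)(1+ps_0\ell)
 =2K\ell\sqrt{\rho(1+ps_0)}
 =\alpha.
\]
So $\alpha-\beta u$ is the tangent to $\gamma$ at $u_0$, and strict
concavity proves the first assertion. The second follows from $u_0<1$,
$\gamma(1)=1$ and $\gamma(\sqrt\rho)=0$.
\end{proof}

\section{The sharp product bound}\label{sec:upper}

In this section we prove~\eqref{eq:rho}. The constants
$\ell,\alpha,\beta$ are those of~\eqref{eq:parameters}, and $P,Q$ always
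denote complementary weights.

\subsection{A one-sided inequality}

The tangent line turns a lower bound for one weight into an upper bound
for the other. The order of the factors $D$ and $D^*$ in the conclusion is
what permits an iteration.

\begin{lemma}\label{lem:one-sided}
Let $X\in\BH$ satisfy $X^*X\leq P$, and put $D=\alpha I-\beta X$.

\noindent{\rm (i)} The operator $D$ is invertible and $Q\leq DD^*$.
Equivalently, $\norm{D^{-1}Q^{1/2}}\leq1$.

\noindent{\rm (ii)} If $Qx=DD^*x$, then $Xx=X^*x=u_0x$ and $X^*Xx=Px$.
\end{lemma}

\begin{proof}
Since $\norm{X}\leq\sqrt\rho<\alpha/\beta$, the operator $D$ is
invertible. Let $x$ be a unit vector, and put $z=\inner{Xx}{x}$. Then
\begin{equation}\label{eq:moments}
 \abs{z}^2\leq\norm{Xx}^2\leq\inner{Px}{x}\leq\rho.
\end{equation}
We apply, in this order, Jensen's inequality for the spectral measure of
$P$ at $x$, the monotonicity of $\chi$, Lemma~\ref{lem:tangent}, the
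triangle inequality and the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:chain}
 \inner{Qx}{x}
 \leq\chi\bigl(\inner{Px}{x}\bigr)
 \leq\chi\bigl(\abs{z}^2\bigr)
 \leq\bigl(\alpha-\beta\abs{z}\bigr)^2
 \leq\abs{\alpha-\beta z}^2
 \leq\norm{D^*x}^2.
\end{equation}
The last step uses $\alpha-\beta z=\inner{x}{D^*x}$. This proves
part~{\rm (i)}.

For part~{\rm (ii)}, we may take $\norm{x}=1$. Then all five inequalities
in~\eqref{eq:chain} are equalities. As $\chi$ is strictly decreasing, the
second one and~\eqref{eq:moments} give
$\abs{z}^2=\norm{Xx}^2=\inner{Px}{x}$. Hence $Xx=zx$, and the positive
operator $P-X^*X$ annihilates $x$. The third equality gives
$\abs{z}=u_0$, and the fourth gives $z=u_0$. By the fifth, $D^*x$ is a
multiple of $x$. Since $\beta>0$, it follows that $X^*x=u_0x$.
\end{proof}

\subsection{The quadratic change of variable}

The next proposition is the only step of the upper bound that uses
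commutativity.

\begin{proposition}\label{prop:root}
Let $A=Q^{1/2}\Gamma P^{1/2}$ with $\norm{\Gamma}\leq1$, and let $B$ be a
contraction that commutes with $A$. Then there is $X\in\BH$, commuting
with $A$ and $B$, such that
\begin{equation}\label{eq:root}
 AB=\alpha X-\beta X^2,
 \qquad
 X^*X\leq P,
 \qquad
 XX^*\leq Q.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a continued fraction.} Put $R=\alpha-\beta$, so that $R>1$
by Lemma~\ref{lem:tangent}. On the disk $\{\abs{t}<R\}$, define
\[
 \varphi_0(t)=0,
 \qquad
 \varphi_{n+1}(t)=\frac{t}{\alpha-\beta\varphi_n(t)}.
\]
If $\abs{\varphi_n}\leq1$, the denominator has modulus at least $R$. Thus
every $\varphi_n$ is holomorphic and bounded by one on this disk. The
identity
\[
 \varphi_{n+1}(t)-\varphi_n(t)
 =\frac{\beta t\,\bigl(\varphi_n(t)-\varphi_{n-1}(t)\bigr)}
 {\bigl(\alpha-\beta\varphi_n(t)\bigr)\bigl(\alpha-\beta\varphi_{n-1}(t)\bigr)},
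 \qquad n\geq1,
\]
shows by induction that $\varphi_{n+1}-\varphi_n$ vanishes at $0$ to order
at least $n+1$. By the Schwarz lemma,
\[
 \abs{\varphi_{n+1}(t)-\varphi_n(t)}\leq2\bigl(\abs{t}/R\bigr)^{n+1}.
\]
Hence $(\varphi_n)$ converges locally uniformly on $\{\abs{t}<R\}$.

Put $T=AB$. By Lemmas~\ref{lem:factor} and~\ref{lem:pencil}{\rm(ii)}, the
spectral radius of $A$ is at most one. Since $B$ is a commuting
contraction, the same holds for $T$. The operators $X_n=\varphi_n(T)$ are
therefore defined by the holomorphic functional calculus, and they
converge in norm to an operator $X$. They commute with $A$ and $B$,
because $T$ does. With $D_n=\alpha I-\beta X_n$, the recursion reads
\begin{equation}\label{eq:recursion}
 X_{n+1}=TD_n^{-1}=BD_n^{-1}A=AD_n^{-1}B.
\end{equation}
Passing to the limit in $X_{n+1}D_n=T$ gives the identity
in~\eqref{eq:root}.

\smallskip
\noindent\emph{Step 2: the two inequalities.} We prove by induction that
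\begin{equation}\label{eq:induction}
 X_n^*X_n\leq P,
 \qquad
 X_nX_n^*\leq Q.
\end{equation}
This is clear for $X_0=0$. Assume it for some $n$. We apply
Lemma~\ref{lem:one-sided}{\rm(i)} to $X_n$ with the weights $(P,Q)$, and
to $X_n^*$ with the weights $(Q,P)$. This gives
\[
 \norm{D_n^{-1}Q^{1/2}}\leq1,
 \qquad
 \norm{P^{1/2}D_n^{-1}}\leq1.
\]
Inserting the factorization of $A$ into the last two expressions
in~\eqref{eq:recursion}, we obtain
\[
 X_{n+1}
 =\bigl(BD_n^{-1}Q^{1/2}\Gamma\bigr)P^{1/2}
 =Q^{1/2}\bigl(\Gamma P^{1/2}D_n^{-1}B\bigr).
\]
Both operators in parentheses are contractions. Hence~\eqref{eq:induction}
holds for $n+1$. The inequalities pass to the norm limit $X$.
\end{proof}

\subsection{The two-sided inequality and the upper bound}

We now add the two inequalities in~\eqref{eq:root}. The remainder on the
right of~\eqref{eq:two-sided} is kept for use in
Section~\ref{sec:equality}.

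\begin{proposition}\label{prop:two-sided}
If $X^*X\leq P$ and $XX^*\leq Q$, then
\begin{equation}\label{eq:two-sided}
 \Lambda_K(\alpha X-\beta X^2)\geq K^2\ell\,(P-X^*X)\geq0.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:parameters}, we have $\alpha X-\beta X^2=KY$ with
\[
 Y=2\sqrt{\rho\ell(1-\ell)}\,X-p\ell X^2.
\]
Since $\Lambda_K(KY)=K^2\Lambda_1(Y)$, we must show that
$\Lambda_1(Y)\geq\ell(P-X^*X)$.

Suppose first that $\rho=2$, and put $H=\Real X$. The identities
$2\Real(X^2)=4H^2-X^*X-XX^*$ and $P+Q=2I$ give
\[
 \Lambda_1(Y)
 =2I-2\Real Y
 =\bigl(\sqrt{2(1-\ell)}\,I-2\sqrt\ell\,H\bigr)^2
 +\ell(P-X^*X)+\ell(Q-XX^*),
\]
which proves the claim.

Now let $\rho<2$, so that $q>0$. For $x,y\in\mathcal H$, put
$a=\sqrt q\,Xx$ and $b=\sqrt q\,X^*y$, and let
\begin{align*}
 \Delta&=\norm{x}^2+\norm{y}^2-2p\Real\inner{x}{y}
 =\tfrac12\bigl(q\norm{x+y}^2+\rho\norm{x-y}^2\bigr),\\
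 \Delta'&=\norm{a}^2+\norm{b}^2+2p\Real\inner{a}{b}
 =\tfrac12\bigl(\rho\norm{a+b}^2+q\norm{a-b}^2\bigr).
\end{align*}
By~\eqref{eq:weights},
\[
 \Delta-q\inner{Px}{x}-q\inner{Qy}{y}
 =\norm{(I-qP)^{1/2}x-(I-qQ)^{1/2}y}^2\geq0.
\]
Together with $XX^*\leq Q$, this gives
\begin{equation}\label{eq:sum}
 \norm{a}^2+\norm{b}^2\leq\Delta-q\inner{(P-X^*X)x}{x}.
\end{equation}
Next, the inequality of the arithmetic and geometric means and the
Cauchy--Schwarz inequality yield
\begin{align*}
 (1-\ell)\Delta+\ell\Delta'
 &\geq\sqrt{\rho q\ell(1-\ell)}\,
 \Real\bigl(\inner{a+b}{x+y}-\inner{a-b}{x-y}\bigr)\\
 &=4q\sqrt{\rho\ell(1-\ell)}\,\Real\inner{Xx}{y}.
\end{align*}
We subtract $2p\ell\Real\inner{a}{b}=2qp\ell\Real\inner{X^2x}{y}$ from
both sides and use~\eqref{eq:sum}. The result is
\[
 2q\Real\inner{Yx}{y}
 \leq(1-\ell)\Delta+\ell\bigl(\norm{a}^2+\norm{b}^2\bigr)
 \leq\Delta-q\ell\inner{(P-X^*X)x}{x}.
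\]
Finally, choose $y=px+qYx$. Since $1-p^2=\rho q$,
\[
 \Delta-2q\Real\inner{Yx}{y}
 =\norm{x}^2-\norm{y}^2
 =q\inner{\Lambda_1(Y)x}{x}.
\]
Division by $q$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:upper}
If $A,B\in\BH$ commute, then $w_\rho(AB)\leq K\,w_\rho(A)\norm{B}$.
\end{theorem}

\begin{proof}
By homogeneity, we may assume that $w_\rho(A)\leq1$ and $\norm{B}\leq1$.
Factor $A$ as in Lemma~\ref{lem:factor}, and fix $\zeta\in\T$.
Proposition~\ref{prop:root}, applied to $A$ and $\zeta B$, gives $X$ with
$\zeta AB=\alpha X-\beta X^2$, $X^*X\leq P$ and $XX^*\leq Q$. By
Proposition~\ref{prop:two-sided}, $\Lambda_K(\zeta AB)\geq0$. As $\zeta$
is arbitrary, Lemma~\ref{lem:pencil}{\rm(i)} gives $w_\rho(AB)\leq K$.
\end{proof}

\section{The extremal pair and powers of a partial isometry}\label{sec:models}

\subsection{The two models}

Fix $0<s<1$, and abbreviate $u=u(s)$, $v=v(s)$ and $k=k(s)$. Put
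\[
 \theta=u^2,
 \qquad
 \theta'=\chi(\theta),
 \qquad
 \lambda=\sqrt{\theta\theta'}.
\]
Then $0<\theta<1<\theta'<\rho$, and~\eqref{eq:uv} and~\eqref{eq:gamma-k}
give
\begin{equation}\label{eq:lambda}
 \frac{\lambda}{s}=v\sqrt{\theta'}=v^2k=\frac{\rho k}{1+ps}.
\end{equation}
In $\C^2$, take the unit vectors $\xi=(1,0)$ and
$\eta=(s,\sqrt{1-s^2})$, so that $\inner{\eta}{\xi}=s$.

Both models act on $\C^2\oplus\ell^2(J)$, where $\ell^2(J)$ has the
standard basis $(e_j)$ and $J$ has a distinguished index $m$. In the
\emph{bilateral model}, $J=\Z\setminus\{0\}$ and $m=-1$. In the
\emph{cyclic model} of length $n\geq2$, $J=\{1,\dots,n\}$ and $m=n$. For
$x\in\C^2$ and $j\in J$, define
\begin{equation}\label{eq:model}
 \begin{aligned}
 Ax&=\frac{\lambda}{s}\inner{x}{\xi}e_1,
 &\qquad Ae_m&=\frac{\lambda}{s}\,\eta,
 &\qquad Ae_j&=\lambda e_{j+1}\quad(j\neq m),\\
 Bx&=\inner{x}{\xi}e_m,
 &Be_1&=\eta,
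 &Be_j&=e_{j-1}\quad(j\neq1).
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:product}
In both models, $B$ is a partial isometry of norm one, $AB=BA$, and
$w_\rho(AB)\geq k$. In the cyclic model, $A=(\lambda/s)B^n$.
\end{lemma}

\begin{proof}
The operator $B$ maps the orthonormal family formed by $\xi$ and the $e_j$
bijectively onto the one formed by $\eta$ and the $e_j$, and it vanishes
on $\C^2\ominus\C\xi$. So it is a nonzero partial isometry. Since
$A\eta=\lambda e_1$ and $B\eta=se_m$, the definitions give
\begin{equation}\label{eq:idempotent}
 AB=BA=\lambda(\Pi\oplus I),
 \qquad
 \Pi x=\frac1s\inner{x}{\xi}\eta.
\end{equation}

Take $x=\xi+p\eta$. By~\eqref{eq:lambda},
\[
 \norm{x}^2=1+2ps+p^2,
 \qquad
 ABx=\rho k\,\eta,
 \qquad
 \inner{ABx}{x}=\rho k(s+p).
\]
As $\norm{x}^2-\rho q=2p(s+p)$, it follows that
\[
 \inner{\Lambda_h(AB)x}{x}
 =\rho\bigl(h^2\norm{x}^2-2p(s+p)hk-\rho qk^2\bigr)
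 =\rho(h-k)\bigl(h\norm{x}^2+\rho qk\bigr).
\]
This is negative for $0<h<k$. Hence $w_\rho(AB)\geq k$ by
Lemma~\ref{lem:pencil}{\rm(i)}.

In the cyclic model, $B^nx=\inner{x}{\xi}e_1$ for $x\in\C^2$, and
$B^ne_n=\eta$. For $j<n$, one has $B^{j+1}e_j=B\eta=se_n$, and so
$B^ne_j=se_{j+1}$. Comparison with~\eqref{eq:model} gives the last
assertion.
\end{proof}

To bound $w_\rho(A)$, we exhibit its weights.

\begin{lemma}\label{lem:model-radius}
In the bilateral model, $w_\rho(A)\leq1$. In the cyclic model,
\[
 w_\rho(A)\leq(\theta'/\theta)^{1/(2n-2)}.
\]
\end{lemma}

\begin{proof}
On $\C^2$, take the complementary weights
\[
 P_0=\operatorname{diag}(v^2,0),
 \qquad
 Q_0=\chi(P_0)=\operatorname{diag}\Bigl(\frac{\rho s}{s+p},\rho\Bigr).
\]
The vector $\widetilde\eta=vQ_0^{-1/2}\eta$ has norm one, because
\[
 \bigl\|Q_0^{-1/2}\eta\bigr\|^2=\frac{s(s+p)+1-s^2}{\rho}=\frac1{v^2}.
\]
Let $\theta_j\in[\theta,\theta']$, $j\in J$, be numbers with
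$\theta_1=\theta$ and $\theta_m=\theta'$. Put
$P=P_0\oplus\operatorname{diag}(\theta_j)$ and $Q=\chi(P)$, and define
\[
 \Gamma x=\inner{x}{\xi}e_1\quad(x\in\C^2),
 \qquad
 \Gamma e_m=\widetilde\eta,
 \qquad
 \Gamma e_j=c_je_{j+1}\quad(j\neq m),
\]
where $c_j=\lambda\bigl(\theta_j\chi(\theta_{j+1})\bigr)^{-1/2}$. The
identity $\lambda/s=v\sqrt{\theta'}$ shows that $A=Q^{1/2}\Gamma P^{1/2}$.
Moreover, $\Gamma$ sends the standard basis to pairwise orthogonal
vectors. By Lemma~\ref{lem:factor} and homogeneity,
\[
 w_\rho(A)\leq\norm{\Gamma}=\max\Bigl\{1,\ \sup_{j\neq m}c_j\Bigr\}.
\]

In the bilateral model, choose $\theta_j=\theta$ for $j>0$ and
$\theta_j=\theta'$ for $j<0$. Then every $c_j$ equals one.

In the cyclic model, choose $\theta_j=\theta r^{j-1}$ with
$r=(\theta'/\theta)^{1/(n-1)}$. The function $t\mapsto t\chi(t)$ is
concave, since $\chi'<0$ and $\chi''\leq0$. It equals $\lambda^2$ at
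$\theta$ and at $\theta'$, so it is at least $\lambda^2$ between them.
Consequently,
\[
 c_j^2=\frac{r\lambda^2}{\theta_{j+1}\chi(\theta_{j+1})}\leq r.
 \qedhere
\]
\end{proof}

\subsection{Attainment}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rho}]
Inequality~\eqref{eq:rho} is Theorem~\ref{thm:upper}. Take $s=s_0$ in the
models, so that $k=K$. In the bilateral model, Lemma~\ref{lem:product},
Theorem~\ref{thm:upper} and Lemma~\ref{lem:model-radius} give
\[
 K\leq w_\rho(AB)\leq K\,w_\rho(A)\norm{B}\leq K.
\]
Thus equality holds in~\eqref{eq:rho}. Let $B_n$ be the operator $B$ of
the cyclic model of length $n$. It acts on $\C^{n+2}$, and the same three
results give
\[
 K\,(\theta/\theta')^{1/(2n-2)}
 \leq\frac{w_\rho(B_n^{n+1})}{w_\rho(B_n^n)}
 \leq K.
\]
The left side tends to $K$. This proves Theorem~\ref{thm:rho}, and the
case $\rho=2$ is Theorem~\ref{thm:main}.
\end{proof}

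\begin{example}
Let $\rho=2$. The extremal pair is the bilateral model with $s=1/2$ and
$\lambda=\sqrt5/3$. Here
\[
 \Pi=\begin{pmatrix}1&0\\\sqrt3&0\end{pmatrix},
 \qquad
 w(\Pi)=\frac32,
\]
and~\eqref{eq:idempotent} gives $w(AB)=\sqrt5/2$ directly.

A short cycle already violates~\eqref{eq:holbrook}. Take $n=3$ and
$s=1/3$, and put $M=3B^3$. The matrix $M$ has nonnegative entries, so
$2w(M)$ is the largest eigenvalue of $M+M^*$. This eigenvalue is
$\sqrt{14}$, since it belongs to the strictly positive eigenvector
$3(\xi+\eta)+\sqrt{14}\,(e_1+e_3)+2e_2$. On the other hand,
$3B^4=\Pi\oplus I$ has numerical radius $(1+1/s)/2=2$. This $5\times5$
partial isometry therefore satisfies
\[
 \frac{w(B^4)}{w(B^3)}=\frac{4}{\sqrt{14}}=1.069\ldots.
\]
\end{example}

\begin{remark}
At $\rho=1$ the best constant in~\eqref{eq:rho} is $1$. For $0<\rho<1$,
the identity $\rho\,w_\rho=(2-\rho)\,w_{2-\rho}$ of Ando and
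Nishio~\cite{AndoNishio} shows that it is $K_{2-\rho}$. The constant is
thus determined for all $0<\rho\leq2$. For $\rho>2$ the function $\chi$ is
no longer concave, and we make no claim in that range.
\end{remark}

\section{Equality and finite dimension}\label{sec:equality}

Let $A$ and $B$ commute, with $w_\rho(A)=\norm{B}=1$. By
Theorem~\ref{thm:upper}, all the operators $\Lambda_K(\zeta AB)$,
$\zeta\in\T$, are positive. We call a unit vector \emph{extremal} if one
of them annihilates it. For $\rho=2$, a unit vector $x$ is extremal
exactly when $\abs{\inner{ABx}{x}}=\sqrt5/2$. Put
$\lambda_0=u_0\gamma(u_0)$; this is the weight $\lambda$ of the extremal
model.

\begin{theorem}\label{thm:equality}
Let $A$ and $B$ commute, with $w_\rho(A)=\norm{B}=1$. If there is an
extremal vector, then $A$ has a closed invariant subspace $\mathcal M$
such that $\lambda_0^{-1}A|_{\mathcal M}$ is an isometry of $\mathcal M$
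that is not surjective.
\end{theorem}

\begin{proof}
Let $x_0$ be extremal. After a rotation of $B$, we have
$\Lambda_K(T)x_0=0$ for $T=AB$. Take $P,Q,\Gamma$ from
Lemma~\ref{lem:factor} and $X$ from Proposition~\ref{prop:root}. Put
$D=\alpha I-\beta X$ and $\gamma_0=\gamma(u_0)=\alpha-\beta u_0$, and
consider the closed subspaces
\[
 \mathcal N=\ker(P-X^*X),
 \qquad
 \mathcal M=\{x\in\mathcal N:Xx=X^*x=u_0x\}.
\]

\smallskip
\noindent\emph{Step 1: the isometry.} By
Lemma~\ref{lem:one-sided}{\rm(i)}, $E=D^{-1}Q^{1/2}$ is a contraction.
Also $X=BD^{-1}A=BE\Gamma P^{1/2}$. For $x\in\mathcal N$, put
$y=\Gamma P^{1/2}x$. Then
\[
 \norm{Xx}\leq\norm{Ey}\leq\norm{y}\leq\norm{P^{1/2}x}=\norm{Xx}.
\]
All these norms are equal, and so $E^*Ey=y$. The vector
$y'=(D^*)^{-1}Ey$ therefore satisfies $Q^{1/2}y'=y$, and
\[
 Qy'=Q^{1/2}y=Ax,
 \qquad
 DD^*y'=DEy=Q^{1/2}y=Ax.
\]
By Lemma~\ref{lem:one-sided}{\rm(ii)}, $y'\in\mathcal M$. Both $D$ and
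$D^*$ act on $\mathcal M$ as multiplication by $\gamma_0$. Hence
$Ax=\gamma_0^2y'\in\mathcal M$ and $Ey=\gamma_0y'$, so that
$\norm{Ax}=\gamma_0\norm{Ey}=\gamma_0\norm{Xx}$. After polarization, we
have shown that
\begin{equation}\label{eq:polar}
 A\mathcal N\subseteq\mathcal M,
 \qquad
 \inner{Ax}{Ax'}=\gamma_0^2\inner{Xx}{Xx'}
 \quad(x,x'\in\mathcal N).
\end{equation}
In particular, $\mathcal M$ is invariant under $A$, and
$\norm{Ax}=\lambda_0\norm{x}$ on $\mathcal M$.

\smallskip
\noindent\emph{Step 2: a vector outside its range.} On $\mathcal M$, both
$T=XD$ and $T^*$ act as multiplication by $\lambda_0$. Thus $\Lambda_K(T)$
acts there as multiplication by
\[
 \rho K^2-2pK\lambda_0-q\lambda_0^2=(K-\lambda_0)(\rho K+q\lambda_0).
\]
This number is positive, because $\lambda_0=\rho s_0K/(1+ps_0)<K$
by~\eqref{eq:lambda}. Since $\Lambda_K(T)$ is self-adjoint and annihilates
$x_0$, we conclude that $x_0\perp\mathcal M$.

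By~\eqref{eq:two-sided}, $x_0\in\mathcal N$. Moreover, $Xx_0\neq0$;
otherwise $Tx_0=0$ and $\inner{\Lambda_K(T)x_0}{x_0}=\rho K^2$. So
\eqref{eq:polar} shows that $Ax_0$ is a nonzero vector of $\mathcal M$,
and that
\[
 \inner{Ax_0}{Ax}=\gamma_0^2\inner{x_0}{X^*Xx}=\lambda_0^2\inner{x_0}{x}=0,
 \qquad
 x\in\mathcal M.
\]
Therefore $A\mathcal M\neq\mathcal M$.
\end{proof}

\begin{corollary}\label{cor:strict}
Let $K_\rho(d)$ be the best constant in~\eqref{eq:rho} for commuting
$d\times d$ matrices. Then $K_\rho(d)<K_\rho$ for every $d$, and
$K_\rho(d)\to K_\rho$ as $d\to\infty$.
\end{corollary}

\begin{proof}
The commuting pairs of order $d$ with $w_\rho(A)=\norm{B}=1$ form a
compact set, so one of them satisfies $w_\rho(AB)=K_\rho(d)$. An isometry
of a finite-dimensional space is surjective. By
Theorem~\ref{thm:equality}, this pair has no extremal vector, and so
$\Lambda_K(\zeta AB)$ is positive definite for every $\zeta\in\T$. Since
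$\T$ is compact, there is $h<K$ such that $\Lambda_h(\zeta AB)\geq0$ for
all $\zeta\in\T$. Lemma~\ref{lem:pencil}{\rm(i)} gives $K_\rho(d)\leq h$.
The limit follows from the matrices $B_n$ of Theorem~\ref{thm:rho}.
\end{proof}

\subsection*{Declarations}
\begin{itemize}
\item \textbf{Data availability.} The proofs rely on no data and on no
machine computation.
\item \textbf{Use of AI tools.} The arguments and the text were produced
by Claude (Anthropic).
\end{itemize}

\end{document}
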